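\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Knl}{K^{\mathrm{nl}}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

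\begin{document}

\title{The size of the $K$-theory of a projective toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\medskip
{\footnotesize We determine the exponential growth rate of the ranks of the
$K$-groups of an arbitrary projective toric variety, over the integers and in
the non-linear setting. It is the largest growth rate of the Betti numbers of
the residue field at a torus fixed point. The growth is polynomially bounded
exactly for local complete intersections. We also show that a projective toric
variety in characteristic zero is smooth as soon as its $K$-theory agrees with
homotopy $K$-theory in two consecutive positive degrees. The proofs move the
diagonal along subtori of codimension one, which prevents cancellation between
the contributions of different singular points.}
\medskip\hrule\bigskip\bigskip

Let $P\subset\bR^n$ be a lattice polytope with non-empty interior, and let
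$X_P$ be its toric variety. \textsc{H\"uttemann} \cite{Hu} introduced the
$K$-theory space $\Knl(X_P)$ of non-linear sheaves on~$X_P$ and proved a
splitting
\[ \Knl(X_P)\simeq A(*)^{k+1}\times \Knl(X_P)^{[k]}, \]
where $k$ counts the integral roots of the \textsc{Ehrhart} polynomial. For
projective space the last factor is contractible. The purpose of this paper is
to measure it for every~$P$. Its size turns out to be governed by the
homological algebra of the vertex cones.

For a non-empty face $F$ of $P$ let $C_F$ be the cone spanned by $P-F$, and put
$S_F=C_F\cap\bZ^n$. Given a ring $\Bbbk$, write $X_\Bbbk$ for the scheme glued
from the charts $U_F=\Spec \Bbbk[S_F]$. For a vertex $v$ define
\[ \beta_j(v)=\dim\Tor_j^{\bC[S_v]}(\bC,\bC),\qquad
   \curv(v)=\limsup_{j\to\infty}\beta_j(v)^{1/j}. \]
This is the \emph{curvature} of the residue field in the sense of
\textsc{Avramov} \cite{Av}. It is $0$ at a smooth vertex, $1$ at a singular
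complete intersection, and larger than $1$ otherwise. Let $\curv(P)$ be the
largest curvature of a vertex, and let $\sigma(P)$ be the number of singular
vertices. With $\KH$ denoting homotopy $K$-theory, put
\[ \kappa_q=\rank \KH_q(X_\bZ),\qquad
   \nu_q=\rank\ker\big(K_q(X_\bQ)\to \KH_q(X_\bQ)\big). \]
The numbers $\nu_q$ are finite, and the sequence $\kappa_q$ is bounded. Here is
the main result.

\bigbreak\noindent
{\bf Theorem~\ref{thm:main}.} {\it For $q\ge1$ the groups $\pi_q\Knl(X_P)$ and
$K_q(X_\bZ)$ both have rank $\kappa_q+\nu_q$. Moreover:
\begin{enumerate}
\item $\nu_q+\nu_{q+1}\ge\sigma(P)$ for every $q\ge1$.
\item $\limsup_{q\to\infty}\nu_q^{1/q}=\curv(P)$.
\item If $X_\bC$ is a local complete intersection, then $\nu_q$ is bounded by a
polynomial in~$q$. Otherwise there is $\theta>1$ with
$\nu_1+\dots+\nu_q\ge\theta^q$ for all large~$q$.
\end{enumerate}}
\medbreak

No assumption is made on the singular locus. Part~(1) shows that for singular
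$X_P$ the space $\Knl(X_P)$ is never a product of copies of $A(*)$. It also
gives a smoothness criterion over every field of characteristic zero: it is
enough that $K_i\to \KH_i$ be injective for $i=q$ and $i=q+1$, for a single
$q\ge1$ (Corollary~\ref{cor:smooth}). Our results are rational. They say
nothing about torsion or about fields of positive characteristic, and they do
not compute the individual numbers~$\nu_q$.

\medbreak
\textsc{Gubeladze} \cite{Gu} discovered that projective toric varieties can
have unexpectedly large $K$-groups. \textsc{Corti\~nas}, \textsc{Haesemeyer},
\textsc{Walker} and \textsc{Weibel} \cite{CHWW} expressed the difference
between $K$ and $\KH$ for toric varieties through cyclic homology, and we use
their description. The closest predecessor of part~(1) is the recent theorem of
\textsc{Haesemeyer} and \textsc{Henderson-Walshe} \cite{HHW} that a
$K_2$-regular affine toric variety in characteristic zero is smooth.
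\textsc{Shen} \cite{Sh} proved the same for affine local complete
intersections. These theorems concern affine schemes, low degrees and
polynomial extensions. Part~(1) concerns the $K$-groups of the projective
variety itself, in any two consecutive positive degrees.

Locally, Hochschild homology is known to detect singularities \cite{AV}. The
local form of exponential growth is the algebraic counterpart of
\textsc{Vigu\'e-Poirrier}'s conjecture on free loop spaces; see \cite{La} for
a special case and \cite{Loop} for a recently announced proof. We do not use
these results, and local statements do not suffice here. On a projective scheme
the local contributions may have no global cohomology at all. For instance,
there are non-reduced projective curves which are $K$-regular in all degrees
\cite[\S5]{CHW}.

The main new step excludes such cancellation. Hochschild homology is the
derived self-intersection of the diagonal. We move one copy of the diagonal by
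a very general element of the subtorus annihilating a given ray of weights. By
semicontinuity, no weight space can grow. After the move, each vertex at which
the ray is not extremal contributes a direct summand, and this summand only
involves those generators of a minimal model whose weights lie on the ray.

\medbreak
Minimal models are studied in \S\ref{sec:local}. We show that their generators
cannot concentrate on highly divisible weights, and deduce that suitable rays
carry almost the full exponential growth. In \S\ref{sec:global} we prove the
inequality just described, together with a matching upper bound. The passage to
$K$-theory, linear and non-linear, is made in \S\ref{sec:K}.

\section{On Minimal Models of Monoid Algebras}
\label{sec:local}

Throughout, $M=\bZ^n$ and $|\cdot|$ is the Euclidean norm. \emph{Degree} means
homological degree, and \emph{weight} refers to the grading by~$M$. In this
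section $C\subset\bR^n$ is a pointed rational cone of dimension $n$, and
$R=\bC[S]$ with $S=C\cap M$. Monomials are written $x^m$. Fix an integral
linear form $\ell$ which is positive on $S\setminus\{0\}$.

\subsection{Minimal models and rays}

Write $\Lambda V$ for the free graded commutative algebra on $V$, and $sV$ for
a copy of $V$ with degrees raised by one. Let $A=(\Lambda V,d)\to R$ be the
$M$-graded minimal model of $R$, cf.\ \cite[\S7.2]{Av}. Thus $A\to R$ is a
quasi-isomorphism,
\[ V=\bigoplus_{q\ge0,\ m\in S\setminus\{0\}}V_{q,m},
   \qquad dV\subseteq\Lambda^{\ge2}V . \]
The space $V_0$ has one basis element for each indecomposable element of $S$,
and $V_1=0$ if and only if $R$ is a polynomial ring. There is an isomorphism
of bigraded vector spaces
\begin{equation}\label{eq:tor}
 \Tor^R(\bC,\bC)\cong\Lambda(sV).
\end{equation}
So $\dim V_q$ is the $(q+1)$st deviation of $R$. Write $\beta_j(R)$ and
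$\curv(R)$ for the Betti numbers and the curvature of the $R$-module~$\bC$.

\begin{lemma}\label{lem:rate}
There is a constant $L\ge1$ such that every weight $m$ of $\Tor^R_j(\bC,\bC)$
satisfies $j/L\le|m|\le Lj$. In particular, if $V_{q,m}\ne0$ then
$(q+1)/L\le|m|\le L(q+1)$.
\end{lemma}

\begin{proof}
Minimality of the resolution of $\bC$ gives $\ell(m)\ge j$, hence the lower
bound. For the upper bound, write $R$ as a quotient of an $M$-graded polynomial
ring and pass to an initial ideal. This can only enlarge the weight spaces of
$\Tor_j(\bC,\bC)$. For a quotient by a monomial ideal, the internal degrees of
$\Tor_j(\bC,\bC)$ are bounded linearly in $j$ \cite{Ba,ERT}.
\end{proof}

We need the following facts from local algebra. If $R$ is a complete
intersection, then $\beta_j(R)$ is bounded by a polynomial in $j$, since
$V=V_0\oplus V_1$. In the remaining case there is the theorem of
\textsc{Avramov}, which is modelled on work of \textsc{F\'elix},
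\textsc{Halperin} and \textsc{Thomas}.

\begin{theorem}[{\cite[Theorem~8.2.3]{Av}}]\label{thm:avramov}
If $R$ is not a complete intersection, there are $\gamma>1$ and integers
$0<q_1<q_2<\cdots$ with $q_{i+1}/q_i$ bounded and
$\dim V_{q_i}\ge\gamma^{q_i}$.\qed
\end{theorem}

In this case
\begin{equation}\label{eq:curv}
 \curv(R)=\limsup_{q\to\infty}(\dim V_q)^{1/q}>1 .
\end{equation}
Indeed, by \eqref{eq:tor} the series $\sum\beta_j(R)t^j$ is an infinite product
which, for $0<t<1$, converges if and only if $\sum(\dim V_q)t^{q+1}$ does.

\begin{definition}
Let $\rho\subseteq C$ be a rational ray, and let $V_\rho$ be the sum of the
$V_{q,m}$ with $m\in\rho$. The \emph{ray algebra} $B_\rho=\Lambda V_\rho$ is
the quotient of $A$ by the ideal generated by the $V_{q,m}$ with
$m\notin\rho$. We write $Z_\rho$ for the kernel of
$d\colon V_\rho\to B_\rho$. The ray is called \emph{non-extremal} if it is not
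a face of~$C$.
\end{definition}

The ideal is stable under $d$, because a monomial whose weight is not on $\rho$
has a factor whose weight is not on~$\rho$.

\begin{lemma}\label{lem:extremal}
If $V_{q,m}\ne0$ and $q\ge1$, then the ray through $m$ is non-extremal.
\end{lemma}

\begin{proof}
Suppose $\rho$ is a face of $C$. A monomial with weight on $\rho$ then has all
its factors in $V_\rho$. So $\Lambda V_\rho$ is the part of $A$ with weights on
$\rho$. It is therefore a minimal model of $\bC[\rho\cap M]$, a polynomial ring
in one variable. Hence $V_\rho$ is concentrated in degree~$0$.
\end{proof}

Let $B=(\Lambda W,d)$ be $A$ or a ray algebra. Its Hochschild homology is
computed by the differential graded algebra $B\otimes\Lambda(sW)$, see
\cite{VS,BV}. Here $s$ is extended to the odd derivation with $s(y)=sy$ and
$s(sy)=0$, and $d(sy)=-s(dy)$. The use of cycles lying in $\Lambda(sW)$ goes
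back to \textsc{Vigu\'e-Poirrier} and \textsc{Sullivan} \cite{VS}.

\begin{lemma}\label{lem:detect}
A non-zero cycle lying in $\Lambda(sV_\rho)$ represents a non-zero class in
$\HH_*(B_\rho)$. In particular $\Lambda(sZ_\rho)$ embeds in $\HH_*(B_\rho)$.
\end{lemma}

\begin{proof}
For $y\in V_\rho$ the element $dy$ is decomposable. So both $dy$ and $d(sy)$
lie in the ideal generated by $V_\rho$, and hence so does every boundary. This
ideal meets $\Lambda(sV_\rho)$ in zero.
\end{proof}

\begin{proposition}\label{prop:alldegrees}
If $R$ is not a polynomial ring, there is a non-extremal ray $\rho$ such that,
for every $q\ge1$, the space $\HH_q(B_\rho)$ contains a non-zero class of
non-zero weight.
\end{proposition}

\begin{proof}
Choose $0\ne y\in V_{1,m}$ and let $\rho$ be the ray through $m$. It is
non-extremal by Lemma~\ref{lem:extremal}.

Define an odd derivation $\iota$ of $B_\rho\otimes\Lambda(sV_\rho)$ by
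$\iota(u)=0$ and $\iota(su)=\ell(a)u$ for $u\in V_\rho$ of weight $a$. On
generators one checks that $s\iota+\iota s$ is multiplication by $\ell(a)$ in
weight $a$, and then that $d\iota+\iota d=0$. Let $z\in\Lambda(sV_\rho)$ be a
non-zero cycle of degree $j$ and weight $a\ne0$. Since $sz=0$, the cycle
$\iota z$ satisfies $s(\iota z)=\ell(a)z$. By Lemma~\ref{lem:detect} we obtain
non-zero classes in both degrees $j$ and $j-1$.

If $dy=0$ in $B_\rho$, take $z=(sy)^i$ for $i\ge1$, of degree $2i$. Otherwise
$V_\rho$ contains a generator $u$ of degree $0$. There is only one such
generator up to scalars, since a ray contains at most one indecomposable
element of $S$. So $dy$ is a multiple of a power of $u$, and $d(sy)$ is
divisible by the odd element $su$. Then $z=su\cdot(sy)^i$ is a cycle of degree
$2i+1$ for every $i\ge0$. In either case all degrees $q\ge1$ occur.
\end{proof}

\subsection{Weights of small divisibility}

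The next lemma uses that $R$ is regular in codimension one. Its first step is a
standard argument on annihilators of cohomology, cf.\ \cite{IT}.

\begin{lemma}\label{lem:spread}
Let $D$ be a facet of $C$. There is a finite set
$\Phi\subset(D\cap M)\setminus\{0\}$ such that for all $q\ge2n$ and $m\in M$
\[ \dim V_{q,m}\le\sum_{f\in\Phi}
   \big(\dim V_{q+1,m+f}+\dim V_{q-1,m-f}\big). \]
\end{lemma}

\begin{proof}
Choose a lattice point $a$ in the relative interior of $D$. Then
$R[x^{-a}]\cong\bC[\bN\times\bZ^{n-1}]$. Put $R^e=R\otimes R$ and
$u=x^a\otimes x^a$. The ring $R^e[u^{-1}]$ is regular of dimension $2n$.

Let $(G,\partial)$ be a resolution of $R$ by finitely generated $M$-graded free
$R^e$-modules, and let $\Omega=\partial(G_{2n})$. The module $\Omega[u^{-1}]$
is projective. So there are $r\ge1$ and a homogeneous map
$\tau\colon\Omega\to G_{2n}$ with $\partial\tau=u^r$. By exactness, choose
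$h_{2n}\colon G_{2n}\to G_{2n+1}$ with $\partial h_{2n}=u^r-\tau\partial$, and
then homogeneous maps $h_j$ with $\partial h_j+h_{j-1}\partial=u^r$ for $j>2n$.
Put $b=2ra$. We have shown that on $G\otimes_{R^e}R$, multiplication by $x^b$
is homotopic to a chain map which vanishes in degrees above $2n$.

This property passes to homotopy retracts. The complexes $G\otimes_{R^e}R$ and
\[ R\otimes_A\big(A\otimes\Lambda(sV)\big)=R\otimes\Lambda(sV) \]
consist of graded free $R$-modules and both represent $R\otimes^L_{R^e}R$. So
they are homotopy equivalent. The differential of the second preserves word
length in $sV$, so $R\otimes sV$ is a direct summand of it. Hence there is an
$R$-linear map $h$ on $R\otimes sV$, of degree $1$ and weight $b$, with
\begin{equation}\label{eq:homotopy}
 x^b=dh+hd\qquad\text{on } R\otimes sV_q \text{ for } q\ge2n .
\end{equation}

Choose a homogeneous basis of $V$. The matrix entry of $d$ from a generator of
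weight $m'$ to one of weight $m''$ is a scalar multiple of $x^{m'-m''}$. By
minimality it vanishes unless $m'-m''\in S\setminus\{0\}$. The entry of $h$ is
a scalar multiple of $x^{m'+b-m''}$, and it vanishes unless $m'+b-m''\in S$.
Let
\[ \Phi=\{f\in S\setminus\{0\}\mid b-f\in S\}. \]
This set is finite, and it lies in $D$ because $b$ does. Now take the diagonal
block of \eqref{eq:homotopy} belonging to $V_{q,m}$ and cancel $x^b$. The
result is a factorisation of the identity of $V_{q,m}$ through
$\bigoplus_{f\in\Phi}(V_{q+1,m+f}\oplus V_{q-1,m-f})$.
\end{proof}

For $0\ne m\in M$ let $\dv m$ be the largest integer $j$ with $m\in jM$.

\begin{corollary}\label{cor:div}
There is a constant $L_1$ with the following property. If $q\ge2n$ and
$V_q\ne0$, then there are $q'\in\{q-1,q,q+1\}$ and $m\in S$ with
\[ \dim V_{q',m}\ge\frac{\dim V_q}{L_1q^n}
   \qquad\text{and}\qquad \dv m\le L_1\sqrt q . \]
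\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rate} the space $V_q$ has $O(q^n)$ weights. Let $m_1$ be one
of largest multiplicity. As $C$ is pointed, some facet $D$ does not contain
$m_1$. Lemma~\ref{lem:spread} gives $f\in\Phi$ such that the weight
$m_2=m_1\pm f$ has multiplicity at least $\dim V_{q,m_1}/(2\,\#\Phi)$ in
$V_{q\pm1}$.

Since $f\in D$ and $m_1\in C\setminus D$, the vectors $f$ and $m_1$ are not
parallel. So $m_1\wedge m_2=\pm m_1\wedge f$ is a non-zero integral bivector.
It is divisible by $\dv m_1\cdot\dv m_2$, whence
\[ \dv m_1\cdot\dv m_2\le|m_1|\,|f|=O(q). \]
Let $m$ be whichever of $m_1$ and $m_2$ has the smaller divisibility.
\end{proof}

\subsection{Rays with many cycles}

\begin{proposition}\label{prop:cycles}
Let $1<\alpha<\gamma$. There is a constant $L_2$ such that for every
sufficiently large $q$ with $\dim V_q\ge\gamma^q$ there are a non-extremal ray
$\rho$ and an integer $p$ with
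\[ \sqrt q/L_2\le p\le L_2\,q
   \qquad\text{and}\qquad \dim (Z_\rho)_p\ge\alpha^p . \]
\end{proposition}

\begin{proof}
Take $q'$ and $m$ from Corollary~\ref{cor:div}. Write $m=jw$ with $w$
primitive, so that $j\le L_1\sqrt q$. The ray $\rho$ through $w$ is
non-extremal by Lemma~\ref{lem:extremal}. For $i\ge1$ consider the finite sums
\[ a_i=\sum_p\alpha^{-p}\dim V_{p,iw},\qquad
   z_i=\sum_p\alpha^{-p}\dim (Z_\rho)_{p,iw}. \]
The differential of $B_\rho$ maps $V_{p,iw}$ to the part of
$\Lambda^{\ge2}V_\rho$ of degree $p-1$ and weight $iw$. Since
$\alpha^{-p}\le\alpha^{-(p-1)}$, counting dimensions gives
\begin{equation}\label{eq:count}
 z_i\ \ge\ a_i-\sum_{r\ge2}\ \sum_{i_1+\dots+i_r=i}a_{i_1}\cdots a_{i_r},
\end{equation}
where all indices are positive.

Put $\delta=\frac13\log(\gamma/\alpha)$ and $E=e^{\delta q/j}$. For large $q$
we have
\[ a_j\ge\frac{\gamma^q\alpha^{-q-1}}{L_1q^n}\ge e^{2\delta q}=E^{2j}
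   \qquad\text{and}\qquad E\ge e^{\delta\sqrt q/L_1}\ge4j . \]
Let $i\le j$ be the least index with $a_i\ge E^{2i-1}$. For this $i$ the double
sum in \eqref{eq:count} is at most
\[ \sum_{r\ge2}\binom{i-1}{r-1}E^{2i-r}
   =E^{2i-1}\big((1+E^{-1})^{i-1}-1\big)
   \le E^{2i-1}(e^{1/4}-1)\le\tfrac12E^{2i-1}. \]
Hence $z_i\ge\frac12E^i=\frac12e^{\delta\xi}$, where $\xi=qi/j$ satisfies
$\sqrt q/L_1\le\xi\le q$.

By Lemma~\ref{lem:rate} we have $q/L\le|m|\le3Lq$, and so
$\xi/L\le|iw|\le3L\xi$. By the same lemma, every $p$ contributing to $z_i$
satisfies
\[ \xi/L^2\le p+1\le3L^2\xi . \]
So $z_i$ has at most $3L^2\xi$ non-zero terms. For large $q$ we have
$\frac12e^{\delta\xi}>3L^2\xi$, and one of the terms is at least $1$. Its index
$p$ has the required properties.
\end{proof}

\section{Hochschild Homology of Projective Toric Varieties}
\label{sec:global}

In this section $X=X_\bC$, and $T$ is its torus. We write $R_F=\bC[S_F]$. For a
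vertex $v$ the results of \S\ref{sec:local} apply to $R_v$; its ray algebras
are denoted $B_{v,\rho}$.

\subsection{Moving the diagonal}

\begin{definition}
For $g\in T$ let $\Gamma_g\subset X\times X$ be the graph of $g$, and let
$\Delta=\Gamma_1$. The \emph{twisted Hochschild homology} of $X$ is
\[ \HH_q(X,g)=H^{-q}\big(X\times X,\ \cO_\Delta\otimes^L\cO_{\Gamma_g}\big). \]
The same definition applies to the invariant open subsets $U_F$.
\end{definition}

For $g=1$ this is ordinary Hochschild homology. Since $T$ is commutative, its
diagonal action preserves $\Gamma_g$. So all these spaces are graded by~$M$.
The localisation of twisted Hochschild homology at fixed points is a familiar
principle, see for example \cite{BG}. We combine it with semicontinuity in a
single weight.

\begin{lemma}\label{lem:semi}
Let $w\in M$ be primitive. There is $g\in T$ such that
\begin{enumerate}
\item a character $a\in M$ is trivial on $g$ if and only if $a\in\bZ w$;
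\item $\dim \HH_q(X,g)_m\le\dim \HH_q(X)_m$ for all $q$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma\subset T\times X\times X$ be the family of all graphs, and let
$\pi$ be the projection to $T$. As $\pi$ is projective, the complex
\[ \mathcal E=R\pi_*\big(\cO_{T\times\Delta}\otimes^L\cO_\Gamma\big) \]
is bounded above and has coherent cohomology. Let $T$ act diagonally on
$X\times X$ and trivially on the first factor. Then $\mathcal E$ splits into
weight summands $\mathcal E_m$, and each is represented by a bounded above
complex of finite free $\cO_T$-modules.

The schemes $T\times X\times X$, $T\times\Delta$ and $\Gamma$ are flat over
$T$. So the derived fibre of $\mathcal E_m$ at $g$ computes $\HH_*(X,g)_m$.
Consequently, for fixed $q$ and $m$, the inequality in~(2) holds on a Zariski
open neighbourhood of $1\in T$.

Since $w$ is primitive, its kernel $T_w\subseteq T$ is a torus with character
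group $M/\bZ w$. In particular it is irreducible and contains $1$. Conditions
(1) and~(2) therefore hold outside a countable union of proper closed subsets
of $T_w$, and such a union does not contain all complex points.
\end{proof}

\begin{lemma}\label{lem:local}
Let $w$ and $g$ be as in Lemma~\ref{lem:semi}, and let $\rho$ be the ray
through $w$. If $v$ is a vertex with $\rho\subseteq C_v$, there is an
isomorphism $\HH_*(U_v,g)\cong \HH_*(B_{v,\rho})$ preserving degrees and
weights.
\end{lemma}

\begin{proof}
Let $A=\Lambda V$ be the minimal model of $R_v$, and put $B=B_{v,\rho}$. The
element $g$ acts on $A$ through the weights, and it acts trivially on $B$. In
commutative differential graded algebras, $\HH_*(U_v,g)$ is computed by the
homotopy pushout $H_A$ of
\[ A\xleftarrow{\ \mu\ }A\otimes A\xrightarrow{\ \mu(1\otimes g)\ }A, \]
where $\mu$ is multiplication. The projection $A\to B$ induces a map from
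$H_A$ to the corresponding homotopy pushout $H_B$, which computes $\HH_*(B)$.

Choose free models for $H_A$ and $H_B$ with generators of weights in
$S_v\setminus\{0\}$. Passage to indecomposables preserves homotopy pushouts,
and by minimality $V$ has zero differential. So the indecomposables of $H_A$
are quasi-isomorphic to the cone of $1-g\colon V\to V$. Those of $H_B$ are
quasi-isomorphic to the cone of $1-g=0$ on $V_\rho$.

Since $C_v$ is pointed, $C_v\cap\bZ w\subset\rho$. So $1-g$ is invertible on
every $V_{q,m}$ with $m\notin\rho$. Thus $H_A\to H_B$ is a quasi-isomorphism on
indecomposables. In characteristic zero it is then a quasi-isomorphism on each
graded piece of the filtration by word length. This filtration is finite in
each weight, so $H_A\to H_B$ is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\rho\subset\bR^n$ be a rational ray. For all $q$ and $m$,
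\[ \dim \HH_q(X)_m\ \ge\ \sum_v\dim \HH_q(B_{v,\rho})_m , \]
where $v$ runs through the vertices for which $\rho$ is a non-extremal ray
of~$C_v$.
\end{theorem}

\begin{proof}
Let $w$ be the primitive vector on $\rho$ and take $g$ from
Lemma~\ref{lem:semi}. A point in the orbit belonging to a face $F$ is fixed by
$g$ if and only if every lattice vector parallel to $F$ is trivial on $g$. This
means that $F$ is a vertex, or an edge parallel to~$w$.

Let $v$ occur in the sum. An edge at $v$ spans a one-dimensional face of $C_v$.
This face is not $\rho$ by hypothesis, and it is not $-\rho$ because $C_v$ is
pointed. So the only point of $U_v$ fixed by $g$ is its torus fixed point,
which is therefore a connected component of the fixed locus $X^g$.

The complex $\cO_\Delta\otimes^L\cO_{\Gamma_g}$ is supported on $X^g$. It
splits equivariantly according to the connected components, and the cohomology
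of the summand at $v$ can be computed on $U_v\times U_v$. Hence
$\bigoplus_v\HH_q(U_v,g)$ is a graded direct summand of $\HH_q(X,g)$. Now apply
Lemma~\ref{lem:local} and Lemma~\ref{lem:semi}~(2).
\end{proof}

\subsection{An upper bound}

\begin{proposition}\label{prop:upper}
There is a constant $L_3$ such that for all $q\ge0$
\[ \dim \HH_q(X)\le L_3\,(q+1)^n\sum_v\ \sum_{j=q}^{q+n}\beta_j(v). \]
\end{proposition}

\begin{proof}
Let $\mathcal H_j$ be the coherent equivariant sheaf with sections
$\HH_j(R_F)$ over $U_F$. There is a spectral sequence from the groups
$H^i(X,\mathcal H_j)$, $0\le i\le n$, to $\HH_{j-i}(X)$. We compute these
groups by the \v Cech complex of the cover by the $U_v$. All intersections in
this cover have the form $U_F$.

Let $v$ be a vertex of $F$, and let $\Lambda V$ be the minimal model of $R_v$.
Since $R_F$ is a localisation of $R_v$, its Hochschild homology is computed by
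the complex $R_F\otimes\Lambda(sV)$. The weight spaces of $R_F$ have dimension
at most one. So \eqref{eq:tor} gives $\dim \HH_j(R_F)_m\le\beta_j(v)$. It
remains to show that all weights of $H^i(X,\mathcal H_j)$ have norm $O(j+1)$.

Let $u$ range over the primitive inner normals of the facets of $P$. The cone
$C_F$ is defined by the inequalities $\langle u,y\rangle\ge0$ for the facets
containing $F$. By Lemma~\ref{lem:rate} there is a positive number $N=O(j+1)$
with $\langle u,a\rangle\le N$ for all $u$ and all weights $a$ of
$\Tor^{R_v}_{j'}(\bC,\bC)$, where $v$ is any vertex and $j'\le j+1$. Fix
$m\in M$. Call $u$ \emph{low} if $\langle u,m\rangle<0$, \emph{high} if
$\langle u,m\rangle\ge N$, and \emph{middle} otherwise. The point $m$ lies in
the polyhedron $\Pi$ defined by
\[ \langle u,y\rangle\le0\ \ (u\text{ low}),\quad
   \langle u,y\rangle=\langle u,m\rangle\ \ (u\text{ middle}),\quad
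   \langle u,y\rangle\ge N\ \ (u\text{ high}). \]
All right-hand sides lie between $0$ and $N$. If $\Pi$ is bounded, then
\textsc{Cramer}'s rule shows that its vertices have norm $O(N)$, and so
does~$m$.

If $\Pi$ is unbounded, its recession cone contains a lattice vector $w\ne0$.
The points $m$ and $m+w$ have the same low, middle and high normals. We claim
that the \v Cech complexes of $\mathcal H_j$ in these two weights are
isomorphic. If $F$ lies in a low facet, neither weight lies in $S_F$, and
$\HH_j(R_F)$ vanishes in both. Otherwise $w\in S_F$, and for each weight $a$ as
above
\[ m-a\in S_F\iff m+w-a\in S_F . \]
Indeed, the middle inequalities are unchanged, and the high ones hold on both
sides. So multiplication by $x^w$ identifies the parts of
$R_F\otimes\Lambda(sV)$ of weights $m$ and $m+w$ in degrees up to $j+1$. The
resulting isomorphisms on $\HH_j(R_F)$ commute with restriction, which proves
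the claim.

By iteration, $H^i(X,\mathcal H_j)$ has the same dimension in all the weights
$m,m+w,m+2w,\dots$. Its total dimension is finite, so it vanishes in
weight~$m$.
\end{proof}

\subsection{The growth of Hochschild homology}

\begin{theorem}\label{thm:HH}
Put $h_q=\sum_{m\ne0}\dim \HH_q(X)_m$.
\begin{enumerate}
\item $h_q\ge\sigma(P)$ for every $q\ge1$.
\item $\limsup_{q\to\infty}h_q^{1/q}=\curv(P)$.
\item If $X$ is a local complete intersection, then $h_q$ is bounded by a
polynomial in $q$. Otherwise there is $\theta>1$ with
$\max_{1\le q\le N}h_q\ge\theta^N$ for all large~$N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Choose a ray for each singular vertex by
Proposition~\ref{prop:alldegrees}. By Theorem~\ref{thm:lower} the contributions
of vertices with the same ray add up. Different rays contribute in different
non-zero weights.

(2). If $X$ is smooth, then $h_q=0$ for $q>n$ and $\curv(P)=0$. Suppose $X$ is
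singular. By part~(1) and Proposition~\ref{prop:upper} the upper limit lies
between $1$ and $\curv(P)$. So we may assume $\curv(P)>1$. Take a vertex of
largest curvature, and let $1<\alpha<\gamma<\curv(P)$. By \eqref{eq:curv} there
are infinitely many $q$ with $\dim V_q\ge\gamma^q$. Then
Proposition~\ref{prop:cycles}, Lemma~\ref{lem:detect} and
Theorem~\ref{thm:lower} give $h_{p+1}\ge\alpha^p$ for arbitrarily large $p$.
Let $\alpha$ tend to $\curv(P)$.

(3). The polynomial bound follows from Proposition~\ref{prop:upper}. Suppose
$X$ is not a local complete intersection. The locus where this property fails
is closed and invariant, so it contains a torus fixed point. Apply
Theorem~\ref{thm:avramov} at the corresponding vertex, and fix
$1<\alpha<\gamma$.

For large $N$ let $q$ be the largest of the $q_i$ with $L_2q+1\le N$. Then
$N=O(q)$. Take $\rho$ and $p$ from Proposition~\ref{prop:cycles}, and put
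\[ e=\dim(Z_\rho)_p\ge\alpha^p,\qquad r=\lfloor N/(p+1)\rfloor\ge1 . \]
Since $p\ge\sqrt q/L_2$ we have $r=O(p)$. So $r\le\alpha^{p/2}$ for large $N$.
Also $pr\ge N/4$. The $r$th graded symmetric power of $s(Z_\rho)_p$ lies in
degree $r(p+1)\le N$, and for either parity of $p$ its dimension is at least
\[ \binom er\ge(e/r)^r\ge\alpha^{pr/2}\ge\alpha^{N/8}. \]
By Lemma~\ref{lem:detect} and Theorem~\ref{thm:lower} this is a lower bound for
$h_{r(p+1)}$.
\end{proof}

\section{Algebraic $K$-Theory}
\label{sec:K}

\subsection{$K$-theory over $\bQ$ and over $\bZ$}

In this subsection Hochschild and cyclic homology are taken over $\bQ$. Let
$\HH^{\cdh}$ and $\HC^{\cdh}$ denote their cdh sheafifications, and let
$\mathcal F$ be the homotopy fibre of $\HC(X_\bQ)\to \HC^{\cdh}(X_\bQ)$. We use
two results of \cite{CHWW}.

\begin{theorem}[{\cite[Corollary~4.4, Theorem~5.5, Proposition~5.6]{CHWW}}]
\label{thm:chww}\leavevmode
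\begin{enumerate}
\item For a toric variety $Y$ over $\bQ$ there is a natural isomorphism
$\HH^{\cdh}_q(Y)\cong\bigoplus_pH^{p-q}(Y,\tilde\Omega^p)$, where
$\tilde\Omega^p$ is \textsc{Danilov}'s sheaf of $p$-forms.
\item The map $K_q(X_\bQ)\to \KH_q(X_\bQ)$ is split surjective with kernel
$H_{q-1}(\mathcal F)$.\qed
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:nu}
The kernel of $K_q(X_\bQ)\to \KH_q(X_\bQ)$ is a $\bQ$-vector space of finite
dimension $\nu_q$, and $\nu_q+\nu_{q+1}=h_q$.
\end{proposition}

\begin{proof}
After extension of scalars to $\bC$, the groups $H^i(X_\bQ,\tilde\Omega^p)$ are
the graded pieces of a natural filtration of $H^*(X(\bC);\bC)$, by
\cite[Theorems~12.2 and~12.5]{Da}. The connected group $T$ acts trivially on
singular cohomology. So $\HH^{\cdh}_*(X_\bQ)$ is concentrated in weight~$0$.

A Hochschild chain of weight $0$ for $\bQ[S_F]$ only involves monomials from
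the group of units $S_F^\times$. Hence
\[ \HH_p(\bQ[S_F])_0=\textstyle\bigwedge^p(S_F^\times\otimes\bQ)
   =\tilde\Omega^p(U_F)_0 , \]
where the identification is the natural map \cite[\S3]{CHWW}. So
$\HH\to \HH^{\cdh}$ is an isomorphism in weight $0$ on each chart. By
Mayer--Vietoris, $\HH(X_\bQ)_0\to \HH^{\cdh}(X_\bQ)$ is a quasi-isomorphism.
All the homology groups vanish in very negative degrees. So induction with
\textsc{Connes}' exact sequence gives the same statement for $\HC$. Therefore
\[ \mathcal F\simeq \HC(X_\bQ)/\HC(X_\bQ)_0=\bigoplus_{m\ne0}\HC(X_\bQ)_m . \]

For $m\ne0$ choose a linear form $\ell$ with $\ell(m)\ne0$. The formula
$x^a\mapsto\ell(a)x^a$ defines compatible derivations of all the rings
$\bQ[S_F]$. The action of a derivation on cyclic homology, composed with the
periodicity operator, is naturally null-homotopic \cite[\S4.1]{Lo}. So the
periodicity operator vanishes on $\HC_*(X_\bQ)_m$, and there are short exact
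sequences
\[ 0\to \HC_{q-1}(X_\bQ)_m\to \HH_q(X_\bQ)_m\to \HC_q(X_\bQ)_m\to0 . \]
Sum over $m\ne0$ and apply Theorem~\ref{thm:chww}~(2). The middle terms have
total dimension $h_q$ by flat base change.
\end{proof}

\begin{lemma}\label{lem:Z}
The sequence $\kappa_q$ is bounded, and $K_q(X_\bZ)$ has rank
$\kappa_q+\nu_q$.
\end{lemma}

\begin{proof}
We follow the proof of \cite[Proposition~5.6]{CHWW}. The ring $\bZ[S_F]$ has a
grading by $\bN$ whose part of degree zero is the regular ring
$\bZ[S_F^\times]$. So the composite
\[ K(\bZ[S_F^\times])\to K(\bZ[S_F])\to \KH(\bZ[S_F]) \]
is an equivalence, naturally in $F$. By Zariski descent, $K(X_\bZ)\to
\KH(X_\bZ)$ has a section, and $\KH(X_\bZ)$ is a finite homotopy limit of
$K$-theory spectra of Laurent polynomial rings over $\bZ$. The fundamental
theorem and \textsc{Borel}'s computation of $K_*(\bZ)\otimes\bQ$ show that
$\kappa_q$ is bounded.

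For a ring $B$ the cofibre of $K(B)\to \KH(B)$ has a natural exhaustive
filtration with graded pieces $\Sigma^pN^pK(B)$, $p\ge1$. Moreover
$N^pK_*(B)\otimes\bQ\cong N^pK_*(B\otimes\bQ)$, see \cite{We}. By Zariski
descent, the fibres of $K\to \KH$ for $X_\bZ$ and for $X_\bQ$ are therefore
rationally equivalent.
\end{proof}

\subsection{Non-linear sheaves}

Recall from \cite{Hu} that a non-linear sheaf on $X_P$ is a diagram
$F\mapsto Y^F$ of pointed $S_F$-spaces in which each structure map becomes a
weak equivalence after derived extension of scalars. The space $\Knl(X_P)$ is
the \textsc{Waldhausen} $K$-theory of the locally cofibrant, homotopy finite
non-linear sheaves. Among them are the twisting sheaves $\cO_P(j)$. The
following comparison is an application of standard results.

\begin{lemma}\label{lem:nl}
For $q\ge1$ there is an isomorphism
$\pi_q\Knl(X_P)\otimes\bQ\cong K_q(X_\bZ)\otimes\bQ$.
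\end{lemma}

\begin{proof}
Let $\bS$ be the sphere spectrum. The ring spectra $\bS[S_F]$ glue to a
spectral scheme $X_\bS$, and $\Perf(X_\bS)=\lim_F\Perf(\bS[S_F])$.

Let $\mathcal C$ be the $\infty$-category obtained from the above category of
non-linear sheaves by inverting weak equivalences. The model category of all
diagrams used in \cite[\S3.2]{Hu} presents the lax limit over $F$ of the
$\infty$-categories of pointed $S_F$-spaces, and the sheaf condition singles
out the limit. So $\mathcal C$ is a full subcategory, closed under finite
colimits, of the limit of the $\infty$-categories of finite pointed
$S_F$-spaces. Its $K$-theory is $\Knl(X_P)$, see \cite[\S10]{Bar} and
\cite[\S7]{BGT}.

Suspension acts invertibly on $K$-theory, and $K$-theory preserves filtered
colimits. So we may replace $\mathcal C$ by the colimit $\mathcal C'$ along
suspension. Finite limits of mapping spaces commute with this colimit. Hence
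$\mathcal C'$ is a full stable subcategory of $\Perf(X_\bS)$.

The open set $U_v$ is the locus where the section $x^v$ of $\cO(1)$ is
invertible. So the sections of a quasi-coherent sheaf $Y$ over $U_v$ are a
sequential colimit of the global sections of the twists $Y(j)$. It follows that
the $\cO(j)$ are compact generators of the quasi-coherent sheaves. They lie in
$\mathcal C'$, so every perfect complex is a retract of an object of
$\mathcal C'$. By cofinality, $\pi_q\Knl(X_P)\cong K_q(X_\bS)$ for $q\ge1$.

Finally, $\bS[S_F]\to\bZ[S_F]$ is a rational equivalence of connective ring
spectra and an isomorphism on $\pi_0$. It therefore induces a rational
equivalence on non-connective $K$-theory, by \cite[Proposition~2.2]{Wa} and
\cite[Theorem~9.53]{BGT}. Zariski descent \cite[Appendix~A]{CMNN} now shows
that $K(X_\bS)\to K(X_\bZ)$ is a rational equivalence.
\end{proof}

\subsection{The size of $\Knl(X_P)$}

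\begin{theorem}\label{thm:main}
Let $P\subset\bR^n$ be a lattice polytope with non-empty interior. For $q\ge1$
the groups $\pi_q\Knl(X_P)$ and $K_q(X_\bZ)$ both have rank $\kappa_q+\nu_q$.
Moreover:
\begin{enumerate}
\item $\nu_q+\nu_{q+1}\ge\sigma(P)$ for every $q\ge1$.
\item $\limsup_{q\to\infty}\nu_q^{1/q}=\curv(P)$.
\item If $X_\bC$ is a local complete intersection, then $\nu_q$ is bounded by a
polynomial in~$q$. Otherwise there is $\theta>1$ with
$\nu_1+\dots+\nu_q\ge\theta^q$ for all large~$q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ranks are given by Lemmas~\ref{lem:Z} and~\ref{lem:nl}. By
Proposition~\ref{prop:nu} we have $\nu_q+\nu_{q+1}=h_q$. So the three
assertions follow from Theorem~\ref{thm:HH}, after decreasing $\theta$
slightly.
\end{proof}

The homotopy groups of $A(*)$ have rank at most one, and they are finite in
degrees $1$ and $2$. So the rank of $\pi_q\Knl(X_P)^{[k]}$ differs from $\nu_q$
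by a bounded amount. If $X_P$ is singular, this factor has infinite $\pi_1$ or
infinite $\pi_2$, and the same holds for $\Knl(X_P)$. Neither space is then a
product of copies of $A(*)$.

\begin{corollary}\label{cor:smooth}
Let $\Bbbk$ be a field of characteristic zero, and let $q\ge1$. Then $X_\Bbbk$
is smooth if and only if $K_i(X_\Bbbk)\to \KH_i(X_\Bbbk)$ is injective for
$i=q$ and $i=q+1$.
\end{corollary}

\begin{proof}
For smooth varieties $K=\KH$. Conversely, $\Bbbk$ is a filtered union of
finitely generated $\bQ$-algebras, and each of them maps to a number field. By
transfer, the kernel of $K_i(X_\bQ)\to K_i(X_\Bbbk)$ is a torsion group. So the
$\bQ$-vector space of Proposition~\ref{prop:nu} embeds in the kernel of
$K_i(X_\Bbbk)\to \KH_i(X_\Bbbk)$. The hypothesis gives $\nu_q=\nu_{q+1}=0$, and
hence $\sigma(P)=0$.
\end{proof}

\begin{example}
Let $P$ be a polygon, and let $e_v$ be the number of indecomposable elements of
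$S_v$. The ring $R_v$ is Cohen--Macaulay of minimal multiplicity, so
\[ \sum_j\beta_j(v)t^j=\frac{(1+t)^2}{1-(e_v-2)t}. \]
Hence $\limsup\nu_q^{1/q}=\max_ve_v-2$. For the weighted projective plane
$\mathbb P(1,1,d)$ the rate is $d-1$.
\end{example}

\begin{example}
Let $P$ be obtained from the cube $[0,1]^3$ by forming a lattice pyramid
$r\ge1$ times. The singular locus of $X_P$ is a projective space of dimension
$r-1$. At each singular vertex, $R_v$ is a polynomial extension of the Segre
ring of $(\mathbb P^1)^3$. That ring is Koszul with Hilbert series
$(1+4t+t^2)/(1-t)^4$, and so
\[ \sum_j\beta_j(v)t^j=\frac{(1+t)^{r+3}}{1-4t+t^2}. \]
For every $r$ we obtain
\[ \limsup_{q\to\infty}\big(\rank\pi_q\Knl(X_P)\big)^{1/q}=2+\sqrt3 . \]
\end{example}

\end{document}
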